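\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{Z}_{\geq0}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\bfk{\mathbf{k}}
\def\bfx{\mathbf{x}}
\def\Der{\mathrm{Der}}

\title{Bases and exponents of two-dimensional multi-Coxeter arrangements without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be an arrangement of $n$ lines, such as the Coxeter arrangement of type $I_2(n)$. We consider $D(\A,\bfk)$ for all integer multiplicities $\bfk$, equivariant or not. We give a determinantal basis, and we prove that a closed formula for the exponents holds for all but $O(X^{n-\varepsilon})$ multiplicities in any cube of side $X$. For type $B_2$ the number of nonnegative exceptions of size at most $X$ has exact order $X^3$. We list the exceptions in which the multiplicities of two orthogonal lines differ by at most four. The list disproves a conjecture of Maehara. It also shows that Wakamiko's table of exponents has no finite extension to all multiplicities.
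\end{abstract}

\section{Introduction}

Let $V$ be a Euclidean plane, $S$ its ring of polynomial functions, and $\A$ a set of $n\geq3$ lines through the origin. For $H\in\A$ choose linear forms $\alpha_H$ and $\alpha_H^\perp$ with kernels $H$ and $H^\perp$. Given a {\bf multiplicity} $\bfk:\A\to\Z$, let $D(\A,\bfk)$ be the module of rational derivations $\theta$ which are regular away from the lines of $\A$ and satisfy
\[
\theta(\alpha_H)\in\alpha_H^{\bfk(H)}S_{(\alpha_H)},\qquad
\theta(\alpha_H^\perp)\in S_{(\alpha_H)}\qquad(H\in\A).
\]
For $\bfk\geq0$ this is Ziegler's module \cite{Z}. It is always free. Its {\bf exponents} $d_1\leq d_2$, the degrees of a homogeneous basis, add up to $|\bfk|=\sum\bfk(H)$. So they are determined by $\Delta(\bfk)=d_2-d_1$.

Wakamiko \cite{W2} found bases and a finite table of exponents when $\A$ is a Coxeter arrangement and $\bfk$ is constant on the orbits of the Coxeter group. Such multiplicities depend on at most two parameters. Arbitrary nonnegative multiplicities are understood for three lines \cite{W1}. For a fixed multiplicity, the exponents are known when the lines are in general position \cite{WY}. For a fixed arrangement, Abe \cite{A} proved $\Delta\leq n-2$ for balanced positive multiplicities. Our aim is to drop equivariance while keeping the arrangement fixed.

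Put $\bfk(L)=0$ for lines $L\notin\A$, and define
\[
\|\bfk\|=\sum_H|\bfk(H)|,\qquad
\lambda(\bfk)=\max_L\bigl(\max\{\bfk(L),0\}+\max\{-\bfk(L^\perp),0\}\bigr).
\]
We call $\bfk$ {\bf jumping} if its exponents are {\it not} given by
\begin{equation}\label{expected}
(d_1,d_2)=
\begin{cases}
\left(\frac{|\bfk|+\|\bfk\|}2-\lambda(\bfk),\ \frac{|\bfk|-\|\bfk\|}2+\lambda(\bfk)\right)&\text{if }2\lambda(\bfk)\geq\|\bfk\|,\\[1mm]
\bigl(\lfloor|\bfk|/2\rfloor,\ \lceil|\bfk|/2\rceil\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
A cube of side $X$ is a translate of $\{1,\dots,X\}^n$ in $\Z^n$.

\begin{theorem}\label{main1}
For every $\A$, each cube of side $X$ contains at most $CX^{n-\varepsilon}$ jumping multiplicities. Here $\varepsilon=2^{-8n}$, and $C$ depends only on $n$.
\end{theorem}

For type $B_2$ we obtain the optimal power of $X$. Let $m\in\N^4$ denote the multiplicity $x^{m_1}y^{m_2}(x-y)^{m_3}(x+y)^{m_4}$. It can jump only if $|m|=2M$ is even and $0<m_i<M$ for all $i$, and if it jumps its exponents are $(M-1,M+1)$ (Lemma \ref{bounds}). For such $m$ define the integers
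\begin{gather*}
N=\min_i\{m_i,\,M-m_i\},\qquad b=\tfrac12|m_1+m_2-m_3-m_4|,\\
a=\tfrac12\bigl(|m_1-m_2|+|m_3-m_4|\bigr),\qquad
c=\tfrac12\bigl||m_1-m_2|-|m_3-m_4|\bigr|,
\end{gather*}
and $\kappa=a-c=\min\{|m_1-m_2|,|m_3-m_4|\}$.

\begin{theorem}\label{main2}
Let $\A$ be of type $B_2$.

(1) A multiplicity $m$ as above jumps if and only if
\begin{equation}\label{hankel}
\det\left[\int_{-1}^1\operatorname{sgn}(t)\,t^{i+j+b}(1+t)^a(1-t)^c\,dt\right]_{0\leq i,j<N}=0 .
\end{equation}

(2) It does not jump if $b$ is odd. If $b$ is even and $\kappa\leq4$, it jumps exactly in the cases of Table \ref{T1}.

(3) The number of jumping $m\in\N^4$ with $|m|\leq X$ lies between two positive constant multiples of $X^3$ for all $X\geq4$.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|c|l|}
\hline
$\kappa$& $m$ jumps if and only if\\ \hline
$0$& $N$ is odd\\ \hline
$1,2$& (never)\\ \hline
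$3$& $N$ is even and $N(N+b)=(c+1)(c+2)$\\ \hline
$4$& $N$ is even and\\
& $N(N+b)(N+2c+4)(N+b+2c+4)=(c+1)(c+2)^2(c+3)$\\ \hline
\end{tabular}
\caption{Jumping multiplicities of type $B_2$ ($b$ even)}\label{T1}
\end{table}

The cases $\kappa\leq1$ and part of $\kappa=2$ are due to Maehara and Numata \cite{MN}; see also \cite{FWY}. The cases $\min m_i=1$ and $c=0$ were settled in \cite{HMW} and \cite{M1}. The computer example $(2,68,97,101)$ of Hoge and Wiesner \cite[Example 1.3]{M2} satisfies the last equation of Table \ref{T1}. Maehara \cite[Conjecture 4.1]{M2} conjectured that $m$ never jumps when $N\geq3$ and $\kappa\geq4$.

\begin{corollary}\label{cor}
(1) This conjecture has infinitely many counterexamples. One is $m=(68,2310,3361,3365)$, whose exponents are $(4551,4553)$.

(2) Let $\A$ be of type $I_2(h)$ with $h\geq4$ even. Then $\Z^h$ cannot be divided into finitely many sets, each defined by finitely many integral linear inequalities and congruences, on each of which the exponents are affine functions of $\bfk$.
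\end{corollary}

The paper is arranged as follows. Section 2 gives a basis for every $\bfk$ (Proposition \ref{basis}), by adapting Jacobi's classical formula for rational interpolation \cite{J}. Section 3 proves Theorem \ref{main1}. Its tools are Schlesinger transformations \cite{JM} and a quantitative form of the density argument used in \cite{BGT} for the dynamical Mordell--Lang problem. Section 4 proves Theorem \ref{main2} (1), (2) and the corollary. Section 5 proves (3) by $2$-adic interpolation, in the spirit of Skolem's method. Section 6 lists what remains open.

\section{Determinantal bases}

Number the lines and put $m_i=|\bfk(H_i)|$. Let $\beta_i=\alpha_i$ if $\bfk(H_i)\geq0$, and $\beta_i=\alpha_i^\perp$ otherwise. Multiplication by $\prod_{\bfk(H_i)<0}\alpha_i^{m_i}$ identifies $D(\A,\bfk)$ with
\[
D(m)=\{\theta\in\Der_S\mid\theta(\beta_i)\in\alpha_i^{m_i}S\ \ (1\leq i\leq n)\}.
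\]
In Sections 2 and 3 we fix nonzero linear forms $\beta_i$ and let $m$ run over $\N^n$.

The module $D(m)$ is reflexive, hence free. Localizing at the primes of height one gives Saito's criterion: two elements form a basis if and only if their determinant is a nonzero constant times $\prod\alpha_i^{m_i}$. From now on $d_1\leq d_2$ are the exponents of $D(m)$. Thus $d_1+d_2=|m|$ and $\Delta(m)=\Delta(\bfk)$.

Group the indices into {\bf classes} according to proportionality of the $\beta_i$. Let $\lambda(m)$ be the largest sum of the $m_i$ over a class; this equals $\lambda(\bfk)$. We call $m$ {\bf balanced} if $2\lambda(m)\leq|m|$. When $\beta_i=\alpha_i$, the next lemma goes back to \cite{WY}, \cite{A} and \cite{AN}.

\begin{lemma}\label{bounds}
(1) If $2\lambda(m)\geq|m|$, then $(d_1,d_2)=(|m|-\lambda(m),\lambda(m))$.

(2) If $m$ is balanced, then $\Delta(m)\leq n-2$.

(3) Let $m$ be balanced, with $\Delta(m)\geq2$ and all $m_j\geq n$. Then there is a unit vector $e_i$ such that $m'=m-\Delta(m)e_i$ has $\Delta(m')=0$, while $m'+2e_i$ is balanced and $\Delta(m'+2e_i)\neq0$.
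\end{lemma}

\begin{proof}
Let $\theta\in D(m)$ be nonzero and homogeneous. If $\theta=f\partial_v$ with a constant vector $v$, then $\alpha_i^{m_i}$ divides $f$ whenever $\beta_i(v)\neq0$, so $\deg\theta\geq|m|-\lambda(m)$. Otherwise the Jacobian of the two coefficients of $\theta$ is nonzero. It vanishes to order at least $m_i-1$ along $H_i$, so
\begin{equation}\label{jac}
2\deg\theta-2\geq|m|-n.
\end{equation}
This proves (2).

In (1), some $f\partial_v\in D(m)$ has degree $|m|-\lambda(m)$. An element of smaller degree has degree less than $\lambda(m)$, so it kills the $\beta_i$ of a heaviest class. It is then of the form $f\partial_v$, and hence zero.

In (3), let $\theta$ be a generator of degree $d_1$. It is not of the form $f\partial_v$. If all $\alpha_j$ divided $\theta$, then \eqref{jac} for $\theta/\prod\alpha_j\in D(m-(1,\dots,1))$ would give $2d_1>|m|$. So some $\alpha_i$ does not divide $\theta$. Suppose $0\neq\theta'\in D(m')$ has degree less than $d_1$. Then $\alpha_i^{\Delta(m)}\theta'\in D(m)$ has degree less than $d_2$, so it equals $f\theta$ with $\deg f<\Delta(m)$. This is impossible. Hence $\Delta(m')=0$, and $m'$ is balanced by (1). The point $m'+2e_i$ lies between $m'$ and $m$, so it is balanced too. It has size $2d_1+2$ and its module contains $\theta$.
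\end{proof}

In particular, $m$ jumps if and only if it is balanced and $\Delta(m)\geq2$.

Choose bases $x,y$ and $\xi,\eta$ of $V^*$ such that, after scaling, $\alpha_i=x-z_iy$ and $\beta_i=\xi-w_i\eta$. Let $Q=\prod(z-z_i)^{m_i}$, and let $W(z)$ be a polynomial congruent to $w_i$ modulo $(z-z_i)^{m_i}$ for each $i$. Define
\[
s_j=\sum_iw_i\operatorname*{Res}_{z=z_i}\frac{z^j\,dz}{Q},\qquad
P_j=\det\begin{pmatrix}s_0&\cdots&s_j\\ \vdots&&\vdots\\ s_{j-1}&\cdots&s_{2j-1}\\ 1&\cdots&z^j\end{pmatrix}.
\]
Let $F_j$ be the remainder of $WP_j$ modulo $Q$. Put $P_{-1}=0$ and $F_{-1}=Q$.

\begin{proposition}\label{basis}
The exponent $d=d_1$ is the rank of the matrix $[s_{i+j}]$ with $0\leq i<\lceil|m|/2\rceil$ and $0\leq j<\lfloor|m|/2\rfloor$. For every choice of $\eta$, with at most one exception up to scalars,
\[
y^{d}\bigl(F_d(\tfrac xy)\partial_\xi+P_d(\tfrac xy)\partial_\eta\bigr),\qquad
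y^{|m|-d}\bigl(F_{d-1}(\tfrac xy)\partial_\xi+P_{d-1}(\tfrac xy)\partial_\eta\bigr)
\]
form a basis for $D(m)$.
\end{proposition}

\begin{proof}
Setting $y=1$ identifies $D(m)_e$ with the pairs $(f,g)$ of polynomials of degree at most $e$ with $f\equiv Wg\bmod Q$. If $g=\sum g_jz^j$ and $f$ is the remainder of $Wg$, then
\[
f/Q=\sum_{i\geq0}\Bigl(\sum_js_{i+j}g_j\Bigr)z^{-i-1}.
\]
So for $e<|m|$ the space $D(m)_e$ is given by the equations $\sum_js_{i+j}g_j=0$ with $0\leq i<|m|-e-1$. For $e=\lfloor|m|/2\rfloor-1$ it has dimension $e+1-d$. This gives the rank.

Let $\theta$ be a generator of degree $d$, and put $\mathcal H=\det[s_{i+j}]_{0\leq i,j<d}$. If $\mathcal H=0$, then $D(m)_{d_2-1}$ has an element with $g\neq0$ and $\deg g<d$. It is a multiple of $\theta$, so $d_1<d_2$ and $\eta$ kills the value of $\theta$ at $(x,y)=(1,0)$. That value is nonzero by Saito's criterion. We exclude this $\eta$.

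Now $\mathcal H\neq0$, so $\deg P_d=d$ and $\deg F_{d-1}=|m|-d$. If $d_1=d_2$, then $\deg F_d<d$. If $d_1<d_2$, then $\theta(\eta)$ satisfies the first $d$ equations, so it is proportional to $P_d$, and $\deg F_d\leq d$. Thus both derivations lie in $D(m)$. Finally $F_{d-1}P_d-F_dP_{d-1}$ has degree exactly $|m|$, and Saito's criterion applies.
\end{proof}

\section{The general case}

We extend scalars to $\C$. If there are at most two classes, nothing jumps. So we assume that the indices $1,2,3$ lie in distinct classes.

We first show that jumping multiplicities cannot fill a two-dimensional progression. The linear system in the proof is that of \cite{WY}. Its behaviour in the direction $e_1+e_2$ was also studied in \cite{M1}.

\begin{proposition}\label{noprog}
Let $m$ be balanced with $|m|$ even, and let $r,r'\geq1$ be integers. Then $\Delta\bigl(m+jr(e_1+e_2)+j'r'(e_1+e_3)\bigr)=0$ for some $j,j'\geq0$.
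\end{proposition}

\begin{proof}
Let $C_1,C_2$ be the classes of $1,2$, and let $I$ be the set of the other indices. Put $a=|m|/2-\sum_{C_1}m_i$ and $a'=|m|/2-\sum_{C_2}m_i$. By Lemma \ref{bounds} (1) we may assume $a\geq1$. Adding multiples of $r'(e_1+e_3)$ does not change $a$. So we may assume $m_3>a^2+\bar m$, where $\bar m=\sum_{I\setminus\{3\}}m_i$.

Choose coordinates with $\alpha_1=x$, $\alpha_2=y$, $\alpha_i=x-z_iy$ $(i\geq3)$. Scale so that $\beta_i=\beta_1-w_i\beta_2$ for $i\in I$; then $z_iw_i\neq0$. Set $y=1$. An element of $D(m+t(e_1+e_2))$ of degree $|m|/2+t-1$ is a pair $(f,g)$ with $\deg f<a$, $\deg g<a'$ and
\[
u_i(z/z_i)^tFf\equiv w_iGg\mod(z-z_i)^{m_i}\qquad(i\in I).
\]
Here $u_i=z_i^t$, and $F,G$ are the products of the $\alpha_i(z,1)^{m_i}$ over $C_1,C_2$. The Taylor coefficients form a square linear system. If we treat the $u_i$ as variables, its determinant is $\sum_{|\nu|=a}c_\nu(t)u^\nu$, where $c_\nu$ is a polynomial of degree at most $\sum\nu_im_i$. For $\nu\neq ae_3$ this degree is at most $(a-1)m_3+\bar m<a(m_3-a)$.

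To find $c_{ae_3}$, set $u_3=1$ and the other $u_i=0$. The equations with $i\neq3$ then say that $g=Pg_1$, where $P=\prod_{I\setminus\{3\}}(z-z_i)^{m_i}$ and $\deg g_1<p:=m_3-a$. Hence $c_{ae_3}$ is a nonzero constant times $\det[h_{p+i-j}(t)]_{0\leq i,j<a}$, where
\[
(z/z_3)^t\,\frac{F}{GP}=\sum_lh_l(t)(z-z_3)^l .
\]
The leading term of $h_l$ is $h_0(t/z_3)^l/l!$ with $h_0\neq0$. Also $\det[1/(p+i-j)!]\neq0$, because multiplying row $i$ by $(p+i)!$ reduces it to a Vandermonde determinant. Thus $\deg c_{ae_3}=ap$, which exceeds the degree of every other $c_\nu$.

For $t=jr$ the determinant is therefore an exponential polynomial in $j$ which remains nontrivial when equal bases are collected. It is nonzero for some $j\geq0$.
\end{proof}

Next we encode multiplicities as points of one fixed variety. Return to coordinates with $\alpha_i=x-z_iy$ for all $i$. Let $\M\subset\C^{6n}$ consist of the tuples $\bfx=(A_i,q_i)_{i=1}^n$ of $2\times2$ matrices and row vectors such that
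\[
\det A_i=0,\qquad q_iA_i=\mu_iq_i,\qquad\text{where }\mu_i=\operatorname{tr}A_i.
\]
Then $\dim\M=4n$. Call $\bfx$ {\bf admissible} if $q_i\neq0$ and $\mu_i\notin\Z_{<0}$ for all $i$. Put $A=\sum A_i/(z-z_i)$. For admissible $\bfx$ there is a unique row vector $\psi_i$ of power series in $z-z_i$ with
\begin{equation}\label{psi}
\psi_i'=\psi_i\Bigl(A-\frac{\mu_i}{z-z_i}\Bigr),\qquad\psi_i(z_i)=q_i.
\end{equation}
Indeed, the recursion for its $j$th coefficient inverts $(\mu_i+j)I-A_i$, whose determinant is $j(\mu_i+j)$. By induction, that coefficient is a polynomial in $\bfx$ of degree at most $2j+1$ divided by $\prod_{l=1}^j(\mu_i+l)$.

For $\delta\in\N^n$ with $|\delta|=2e$, define
\[
L_\bfx(\delta)=\{u\in\C[z]^2\mid\psi_iu\equiv0\bmod(z-z_i)^{\delta_i}\text{ for all }i\}.
\]
We say that $\delta$ is {\bf normal} for $\bfx$ if $L_\bfx(\delta)$ has no nonzero element of degree less than $e$. This concerns $2e$ equations in $2e$ unknowns. Clearing denominators in their determinant gives a polynomial $\tau_\delta$ of degree $O(|\delta|^2)$. For admissible $\bfx$, normality means $\tau_\delta(\bfx)\neq0$.

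If $\delta$ is normal, there is a unique matrix $R=z^eI+(\text{lower terms})$ with columns in $L_\bfx(\delta)$. Its determinant is divisible by $\prod(z-z_i)^{\delta_i}$, hence equal to it. Since $L_\bfx(\delta)$ has colength $2e$, the columns are a basis. Put
\[
\tilde A=R^{-1}AR+R^{-1}R',\qquad\tilde\psi_i=(z-z_i)^{-\delta_i}\psi_iR,
\]
and define the {\bf Schlesinger transform} $T_\delta\bfx=(\operatorname{Res}_{z_i}\tilde A,\ \tilde\psi_i(z_i))_{i=1}^n$.

\begin{lemma}\label{schl}
Let $\bfx$ be admissible and let $\delta$ be normal for $\bfx$.

(1) $T_\delta\bfx$ is an admissible point of $\M$ with traces $\mu_i+\delta_i$.

(2) A vector $\delta'$ is normal for $T_\delta\bfx$ if and only if $\delta+\delta'$ is normal for $\bfx$. In that case $T_{\delta'}T_\delta\bfx=T_{\delta+\delta'}\bfx$.

(3) For $\delta\neq0$, the coordinates of $T_\delta$ are polynomials of degree $O(|\delta|^2)$ over a common denominator of degree $O(|\delta|^2)$, which vanishes at no such $\bfx$.
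\end{lemma}

\begin{proof}
Let $t=z-z_i$, and choose $G\in GL_2(\C[[t]])$ with second row $\psi_i$. Then $R=G^{-1}\operatorname{diag}(1,t^{\delta_i})U$, where $U$ is invertible with second row $\tilde\psi_i$. We apply the three factors in turn. By \eqref{psi}, the matrix $GAG^{-1}-G'G^{-1}$ has second row $(0,\mu_i/t)$. It has at most a simple pole, with residue conjugate to $A_i$. The diagonal factor multiplies its upper right entry by $t^{\delta_i}$ and adds $\delta_i/t$ to its lower right entry. The factor $U$ conjugates the residue.

So $\tilde A$ has at most simple poles, with residue eigenvalues $0$ and $\mu_i+\delta_i$, and it vanishes at infinity. Direct differentiation shows that $\tilde\psi_i$ satisfies \eqref{psi} for $\tilde A$ and $\mu_i+\delta_i$. This proves (1). It also gives $L_\bfx(\delta+\delta')=R\,L_{T_\delta\bfx}(\delta')$. Since $\deg Ru=e+\deg u$, we get (2). Part (3) follows from Cramer's rule, because $\det R$ does not depend on $\bfx$.
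\end{proof}

The point $\bfx_0=(0,\beta_i)_{i=1}^n$ is admissible, with $\psi_i=\beta_i$. So $m$ is normal for $\bfx_0$ exactly when $\Delta(m)=0$. For such $m$ put $\bfx(m)=T_m\bfx_0$. Its traces are the $m_i$, and Lemma \ref{schl} gives
\begin{equation}\label{orbit}
\Delta(m+\delta)\neq0\iff\tau_\delta(\bfx(m))=0 .
\end{equation}

We use two facts from \cite{H}. An irreducible affine variety $Y$ of degree $D$ is the zero set of polynomials of degree at most $D$. The degrees of the components of its intersection with a hypersurface of degree $D'$ add up to at most $DD'$.

\begin{proposition}\label{density}
Fix $\delta\in\N^n$ with $|\delta|$ even, and a cube of side $X$. Let $Y\subset\M$ be a closed irreducible subvariety of dimension at most $\ell$ and degree $D$ on which $\tau_\delta$ vanishes. Let $E$ be the set of $m\geq0$ in the cube such that $\Delta(m)=0$, $m+\delta$ is balanced, and $\bfx(m)\in Y$. Then
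\[
\rho:=|E|/X^n\ll DX^{-4^{-\ell}},
\]
with a constant depending only on $n$ and $\ell$.
\end{proposition}

\begin{proof}
If $\ell=0$, then $|E|\leq1$. Let $\ell\geq1$. We may assume that $\rho>0$ and $J=\lceil2^{n+1}/\rho\rceil\leq X$.

For $g=e_1+e_2$ or $e_1+e_3$, the sets $E+jg$ $(0\leq j<J)$ lie in a cube of side $2X$, and their sizes add up to at least $2(2X)^n$. So the sizes of their pairwise intersections add up to at least $(2X)^n$. Hence there is $\gamma=rg$ with $1\leq r<J$ and
\[
|E\cap(E-\gamma)|\gg\rho^2X^n .
\]
Let $\gamma_1,\gamma_2$ be the two vectors so obtained. By \eqref{orbit}, neither $\tau_{\gamma_1}$ nor $\tau_{\gamma_2}$ vanishes identically on $Y$.

For $\gamma\in\{\gamma_1,\gamma_2\}$, let $Y_\gamma$ be the set of admissible points of $Y$ for which $\gamma$ is normal. It is the complement of countably many proper closed subsets, so it is Zariski dense in $Y$. Suppose $T_\gamma Y_\gamma\subset Y$. If some $\tau_{\delta'}$ vanishes on $Y$, then $\tau_{\delta'+\gamma}$ vanishes on $Y_\gamma$ by Lemma \ref{schl} (2), and hence on $Y$. If this happened for both $\gamma_1$ and $\gamma_2$, then any $m\in E$ would satisfy $\Delta(m+\delta+j\gamma_1+j'\gamma_2)\neq0$ for all $j,j'\geq0$. That contradicts Proposition \ref{noprog}.

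So for one of the two $\gamma$ there is a polynomial $F$ of degree at most $D$ which vanishes on $Y$ but not on $T_\gamma Y_\gamma$. Clearing denominators in $F\circ T_\gamma$ gives a polynomial $\Phi$ of degree $O(D\rho^{-2})$ which is not identically zero on $Y$. For $m\in E\cap(E-\gamma)$ we have $T_\gamma\bfx(m)=\bfx(m+\gamma)\in Y$, so $\Phi(\bfx(m))=0$. The induction hypothesis, applied to the components of $Y\cap\{\Phi=0\}$, gives
\[
\rho^2\ll D^2\rho^{-2}X^{-4^{1-\ell}}.
\]
Thus $\rho\ll D^{1/2}X^{-4^{-\ell}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We treat each of the $2^n$ sign patterns of $\bfk$ separately, and discard the $O(X^{n-1})$ points with some $m_j<n$. By Lemma \ref{bounds} and \eqref{orbit}, every remaining jumping $m$ is $m'+je_i$ with $2\leq j\leq n-2$, where $\Delta(m')=0$, the point $m'+2e_i$ is balanced, and $\tau_{2e_i}(\bfx(m'))=0$. The components of $\M\cap\{\tau_{2e_i}=0\}$ have dimension at most $4n$, and the sum of their degrees is bounded in terms of $n$. Apply Proposition \ref{density} to each of them.
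\end{proof}

\section{The case $B_2$}

We use Maehara's duality \cite[Theorem 1.2]{M2}: in characteristic zero, if $|m|=2M$ and $0<m_i<M$ for all $i$, then the $B_2$-multiplicities $(m_i)$ and $(M-m_i)$ have the same exponents. This duality and the linear symmetries of $\A$ preserve $N,a,b,c$. We write $\mathcal L=\int_0^1-\int_{-1}^0$ and $w(t)=(1+t)^at^b(1-t)^c$.

\begin{proof}[Proof of Theorem \ref{main2} (1)]
We may assume $N=M-m_2$ and $m_3\leq m_4$. Then
\begin{equation}\label{normalform}
m=(N+b,\ N+a+b+c,\ N+c,\ N+a),\qquad M=2N+a+b+c.
\end{equation}
With $y=1$, an element of $D(m)_{M-1}$ is a pair $(f,g)$ with $\deg f<M$ and $\deg g<N$, such that $f-eg$ vanishes at $z=e$ to order at least $N+a$, $N+b$, $N+c$ for $e=-1,0,1$ respectively. It follows that $f^{(N)}=Pw$ with $\deg P<N$. Taylor's formula gives
\[
f-eg=I_e:=\frac1{(N-1)!}\int_e^z(z-t)^{N-1}P(t)w(t)\,dt .
\]
(For $N=1$ these are the integrals of \cite{FWY}.) So $P$ determines $(f,g)$, and $I_1+I_{-1}=2I_0$. Conversely, any $P$ of degree less than $N$ which satisfies this identity yields the element $(I_0,\,I_0-I_1)$.

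The identity says that $\mathcal L((z-t)^{N-1}Pw)=0$ for all $z$, that is,
\begin{equation}\label{orth}
\mathcal L(t^iPw)=0\qquad(0\leq i<N).
\end{equation}
This has a nonzero solution exactly when \eqref{hankel} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2)]
If $b$ is odd, the matrix in \eqref{hankel} is positive definite. Let $b$ be even, and put $s=c+1$ and $z=1-t^2$. The Jacobi polynomials
\[
p_j(z)={}_2F_1(-j,\,j+s+b/2;\,s;\,z)
\]
are orthogonal for the weight $z^c(1-z)^{b/2}$ on $[0,1]$. Split $(1+t)^\kappa P$ into its even and odd parts. Then \eqref{orth} says that $(1+t)^\kappa P$ is a linear combination of
\begin{equation}\label{list}
p_j\quad(N-1\leq2j\leq N+\kappa-1),\qquad tp_j\quad(N\leq2j\leq N+\kappa-2).
\end{equation}
Near $t=-1$ we have $t=-1+\frac12\sigma$, where $\sigma=z+\frac14z^2+\frac18z^3+\cdots$. So $m$ jumps if and only if the series \eqref{list} are linearly dependent modulo $z^\kappa$.

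Put $E_j=j(j+b/2)$ and $G_j=2j+s+1+b/2$. We claim that
\begin{gather*}
\frac{p_{j+1}}{p_j}=1-\frac{G_j}s\rho_j,\qquad\rho_j=z+A_jz^2+B_jz^3+\cdots,\\
A_j=\frac{E_j}{s(s+1)},\qquad B_j=A_j\,\frac{2E_j/s+G_j}{s+2}.
\end{gather*}
The linear term is read off from the series. By the differentiation formula \cite[(4.5.7)]{Sz}, the function $r=z(1-z)p_j'/p_j-(j+s+b/2)z$ is a constant multiple of $\rho_j$. The hypergeometric equation becomes
\[
z(1-z)r'+r^2+(s-1+G_jz)r+\bigl(E_j+s(G_j-1)\bigr)z=0,
\]
and the coefficients of $z,z^2,z^3$ give the claim.

Now let $j=\lfloor N/2\rfloor$. If $\kappa=0$, the list \eqref{list} is nonempty exactly when $N$ is odd. If $\kappa=1$, it consists of $p_j$. If $\kappa=2$, it is $p_j,tp_j$ or $p_j,p_{j+1}$. In the last two cases there is no dependence.

{\it Case $\kappa=3$.} For even $N$ the list is $p_j,p_{j+1},tp_j$. Dependence means $A_j=1/4$, which is the equation in Table \ref{T1}. For odd $N$ the list is $p_j,p_{j+1},tp_{j+1}$. After division by $p_{j+1}$, dependence means $A_j+G_j/s=1/4$. This is impossible, as $G_j>s$.

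{\it Case $\kappa=4$.} For odd $N$ the list is $p_j,p_{j+1},p_{j+2},tp_{j+1}$. By the three-term recurrence we may replace it with $1,z,\rho_{j+1},\sigma$. Dependence means $B_{j+1}=A_{j+1}/2$, but $B_{j+1}>A_{j+1}>0$. For even $N$ the list is $p_j,p_{j+1},tp_j,tp_{j+1}$, which we may replace with $1,\rho_j,\sigma,\rho_j\sigma$. Dependence means
\[
\frac1{16}=B_j-A_j^2=\frac{j(j+b/2)(j+s+1)(j+b/2+s+1)}{s(s+1)^2(s+2)}.
\]
This is the last equation in Table \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) For $j\geq2$ define odd integers $p,q$ by
\[
3p+q\sqrt8=(3+\sqrt8)^{2j+1}.
\]
Then $9p^2-8q^2=1$. Take $m=(q-p,\ q+p,\ 3p-2,\ 3p+2)$. It has $\kappa=4$ and $c=p-2$. Both $N=q-p$ and $b=3p-q$ are even, and $N\geq68$. The equation in Table \ref{T1} reads $8p^2(q^2-p^2)=p^2(p^2-1)$, which holds. The case $j=2$ is $(p,q)=(1121,1189)$.

(2) The lines at angles $0,\pi/2,\pm\pi/h$ are linearly equivalent to $B_2$. Give them the multiplicities $(2,\ 2c+5,\ b+c+2,\ b+c+5)$ with $b,c\geq0$, and give the other lines multiplicity zero. Here $N=2$ and $\kappa=3$. So $\Delta=2$ if and only if $b$ is even and $2(b+2)=(c+1)(c+2)$. These pairs $(b,c)$ form an infinite subset of a parabola.

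If a finite division existed, this subset would be a finite union of intersections of rational polyhedra with cosets of finite-index sublattices. One of them would be infinite, and would therefore contain an infinite arithmetic progression. A parabola contains none.
\end{proof}

\section{The number of jumping multiplicities for $B_2$}

Let $v$ be the valuation of $\overline{\Q}_2$ with $v(2)=1$. Fix $J=2^T$ with $T\geq1$. For $e\in\{0,1\}$ put
\[
U_e=\{x\in\overline{\Q}_2\mid v(x-e)\geq\tfrac12\},\qquad I_e=\{x\in e+2\Z\mid0\leq x<J\}.
\]

\begin{lemma}\label{small}
Let $f\in\Q[x]$ and $R\geq1$. Suppose that $v(f)\geq-R$ on $U_e$ and $v(f(e))\leq R$. Put $r(x)=\max\{R,v(f(x))\}$. After deleting at most $4R$ points from $I_e$, we have $r(x)\leq5RT$ at each remaining point, and the sum of $r(x)$ over these points is at most $9RJ$.
\end{lemma}

\begin{proof}
Write $f(x)=f(e)\prod_\zeta\frac{\zeta-x}{\zeta-e}$. The minimum of $v(f)$ on $U_e$ is
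\[
v(f(e))+\sum_\zeta\min\{0,\tfrac12-v(\zeta-e)\}.
\]
So at most $4R$ roots, counted with multiplicity, satisfy $v(\zeta-e)\geq1$. The factors belonging to the other roots are units on $I_e$. Hence $r(x)\leq R+\sum v(x-\zeta)$ on $I_e$, the sum being over the former roots.

For each of them, delete the point $x$ with $v(x-\zeta)\geq T$, if there is one. For $1\leq j\leq T$, at most $2^{-j}J$ points have $v(x-\zeta)\geq j$. So the remaining points satisfy $\sum_xv(x-\zeta)\leq2J$. Both bounds follow.
\end{proof}

Fix an integer $\mu\geq3$, which will be $a+c$. Put
\[
\nu=\nu(\mu)=1+\max_{y\in\Z_{>0}}\bigl(v(y)-|y-\mu|/8\bigr),\qquad R=4\nu^2 .
\]
Let $c,N,K$ be variables. For $i\geq0$ define
\[
x_{i,r}=(-1)^i\binom{i+r-1}i\binom{N+r-1}{i+r}\binom{K+i}{i+r}\Big/\binom{\mu+i}{i+r}\qquad(1\leq r\leq\mu),
\]
and let $x_{i,r}$ be the Kronecker symbol $\delta_{i,-r}$ for $r\leq0$. Put
\[
B_{ij}=\sum_{l=0}^\mu(-2)^l\binom cl x_{i,l-j},\qquad F_\mu(c,N,K)=\det[B_{ij}]_{0\leq i,j<J}.
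\]

\begin{lemma}\label{interp}
(1) $v(F_\mu)\geq-R$ whenever one variable lies in $U_0\cup U_1$ and the other two are integers.

(2) $v(F_\mu)\leq R$ on $\{0,1\}^3$.

(3) If $m$ jumps, $|m|<J$ and $a+c=\mu\geq2T$, then
\[
v\bigl(F_\mu(c,N,\mu+b+N)\bigr)\geq\mu-2T-R.
\]
\end{lemma}

\begin{proof}
(1) The valuation of $\binom pq$, for $p\geq q\geq1$, is at most the largest valuation of $p,p-1,\dots,p-q+1$. So $v\binom{\mu+i}{i+r}\leq\nu+(i+r)/8$. The set $U_0\cup U_1$ is stable under integer shifts, and on it
\[
v\binom xl\geq\tfrac12\lfloor l/2\rfloor-v(l!)\geq-\tfrac34l.
\]
Multiply $B_{ij}$ by $\pi^{i-j}$, which does not change the determinant. Here $v(\pi)=1/8$ if the distinguished variable is $c$, and $v(\pi)=7/8$ otherwise.

Consider the $l$th term of the rescaled entry, and put $r=l-j$, so that $i+r=l+i-j$. In both cases its valuation is at least $l/8$ if $l\leq j$, and at least $l/8-\nu$ if $l>j$. So every entry of column $j$ has valuation at least
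\begin{equation}\label{column}
\min\{0,(j+1)/8-\nu\}.
\end{equation}
The sum of these numbers over $j$ is at least $-4\nu^2$.

(2) If one of the variables is zero, the matrix is upper unitriangular. Also $F_\mu(1,1,1)=1-2/\mu$, and $v(\mu-2)\leq\nu$.

(3) Put $K=\mu+b+N$, and for $p\geq-\mu$ let
\[
g_p=\int_0^1u^{\mu+p}(1-u)^b\,du=\frac{b!\,(\mu+p)!}{(\mu+p+b+1)!}.
\]
For $0\leq j<N$, the quantity $g_{p+j}(K+p)!/(\mu+p)!$ is a polynomial in $p$ of degree $N-1$. Its divided difference at the nodes $-r,0,\dots,N-1$ therefore vanishes. This gives
\[
g_{j-r}=\sum_{i<N}g_{j+i}\,x_{i,r}\qquad(1\leq r\leq\mu).
\]
Let $G=[g_{i+j}]$ and $B=[B_{ij}]$, with $0\leq i,j<N$. It follows that
\[
(GB)_{ij}=\int_0^1u^{\mu+i+j}(1-u)^b(1-2/u)^c\,du .
\]
For $i\geq N$ and $r\geq1$ we have $x_{i,r}=0$, so $F_\mu(c,N,K)=\det B$.

Let $E_{ij}$ be half the integral of the same integrand over $[0,2]$. The substitution $u=1+t$ turns $\mathcal L$ into $\int_0^2-2\int_0^1$. So \eqref{hankel} becomes
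\begin{equation}\label{perturbed}
\det(B-G^{-1}E)=0.
\end{equation}
Replacing $u$ by $2u$ shows that $v(E_{ij})\geq\mu+i+j-T$, because integrating an integer polynomial of degree less than $J$ over $[0,1]$ gives valuation at least $-T$.

The polynomials
\[
\frac{u^{-\mu}(1-u)^{-b}}{p!}\frac{d^p}{du^p}\bigl(u^{p+\mu}(1-u)^{p+b}\bigr)\qquad(0\leq p<N)
\]
have integer coefficients and are orthogonal for the form $G$. Their squared norms are $\binom{2p+\mu+b}p\int_0^1u^{p+\mu}(1-u)^{p+b}du$. The last integral is the reciprocal of an integer, so these norms have valuation at most $T$. Hence the entries of $G^{-1}$ have valuation at least $-T$.

After the rescaling with $v(\pi)=1/8$, all entries of $G^{-1}E$ therefore have valuation at least $\mu-2T\geq0$. Expanding \eqref{perturbed} multilinearly in the columns and using \eqref{column} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (3)]
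By Table \ref{T1}, the multiplicities
\[
(N,\ N+2c,\ N+b+c,\ N+b+c)
\]
jump when $N$ is odd and $b$ is even. This gives the lower bound.

For the upper bound choose $J=2^T$ with $X<J\leq2X$. By \eqref{normalform}, the numbers $\mu=a+c$, $c$, $N$ and $K=\mu+b+N$ lie in $[0,J)$ and determine $m$ up to symmetry and duality. For $\mu<J$ we have $\nu(\mu)=O(T)$. Moreover
\[
\sum_{\mu<J}\nu(\mu)^2\ll\sum_{\mu<J}\sum_{y\geq1}2^{v(y)/2-|y-\mu|/16}\ll J,
\]
since $2^{v(y)/2}$ has bounded averages over initial intervals.

Fix $\mu\geq3$ and a parity class $e\in\{0,1\}^3$ of $(c,N,K)$. By Lemma \ref{interp} (1) and (2) we may apply Lemma \ref{small} to $F_\mu$ in the variable $K$, starting at $e$. For each remaining $K$ we apply it in the variable $N$, with $r(K)$ in place of $R$. For each remaining pair $(N,K)$ we apply it likewise in the variable $c$. In all, at most $(4+36+324)RJ^2$ triples are deleted. At the other triples,
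\[
v(F_\mu)\leq125RT^3=O(T^5).
\]
So for a large constant $C_0$ and $\mu\geq C_0T^5$, Lemma \ref{interp} (3) shows that every jumping $m$ gives a deleted triple. There are $O(J^2\sum_\mu\nu(\mu)^2)=O(J^3)$ of these. Since $c\leq\mu$, the multiplicities with $\mu<C_0T^5$ number $O(T^{10}J^2)$, which is also $O(J^3)$.
\end{proof}

\section{Conclusion}

For every two-dimensional Coxeter arrangement and every integer multiplicity, Proposition \ref{basis} provides a basis. Table \ref{T2} summarizes the exponents.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
multiplicities& $\Delta$& exceptions of size at most $X$\\ \hline
$2\lambda(\bfk)\geq\|\bfk\|$& $2\lambda(\bfk)-\|\bfk\|$& none\\ \hline
$2\lambda(\bfk)<\|\bfk\|$& $0$ or $1$, by parity& $O(X^{n-\varepsilon})$, with $\Delta\leq n-2$\\ \hline
the same, type $B_2$, $\bfk\geq0$& $0$ or $1$, by parity& of order $X^3$, with $\Delta=2$\\ \hline
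\end{tabular}
\caption{The difference of the exponents}\label{T2}
\end{table}

Two questions remain. We do not know the optimal power of $X$ for $n\geq5$. We also have not found all solutions of \eqref{hankel} with $b$ even and $\kappa\geq5$. In particular, Maehara's earlier conjecture \cite[Conjecture 1.2]{M1}, that multiplicities with all $m_i\geq3$ do not jump once $\kappa$ is large enough, is still open.

\end{document}
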